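\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\L{{\cal L}}
\def\E{{\cal E}}
\def\ad{{\rm ad}}
\def\av#1{\langle #1\rangle}

\title{Existence and uniqueness of local fluctuation-dissipation relations in an Ising model without detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ising model of de Oliveira, Mendes and Santos, in which the temperature felt by a spin is fixed by its local field, and we prove necessary and sufficient conditions for local fluctuation-dissipation relations to exist. Away from the noisy voter line, the spin response can be written for all initial conditions through finitely many two-time correlations of local observables, and their derivatives of any order, only if the magnetic field couples with uniform strength. The relation is then unique. It follows that the relation proposed for this model by Andrenacci, Corberi and Lippiello needs an extra term, which we give, and that no other choice of observables removes the need for it. In a homogeneous, inversion symmetric stationary state, the response has the equilibrium form with a local conjugate variable only if all temperatures coincide. For heat bath rates we show that the initial curvature of the fluctuation-dissipation plot is exactly proportional to the heat current, so that the plot can be straight only on the Ising and noisy voter lines. These results hold on the infinite lattice, in both phases and at criticality.
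\end{abstract}

\maketitle

\section{Introduction}\label{intro}

At equilibrium the autoresponse $R$ of a spin and its autocorrelation $C$ obey the fluctuation-dissipation theorem (FDT)
\be
R(\tau)=-\beta\,C'(\tau),
\label{fdt}
\ee
where $\tau=t-s$ is the time elapsed since the perturbation. The response is thus a two-time correlation of {\it local} observables, that is, of functions of finitely many spins. Moreover the integrated response $\chi$, plotted against $C$, gives a straight line.

Two kinds of generalization are available out of equilibrium. The first holds for every initial condition. If a field $h$ multiplies the flip rate $w_j$ of spin $j$ by $1-bh\sigma_j$, with $b$ constant, then
\be
R_{ij}(t,s)=\frac b2\,\partial_s\av{\sigma_i(t)\sigma_j(s)}+b\,\av{\sigma_i(t)\,(\sigma_jw_j)(s)}.
\label{lcz}
\ee
This formula is due to Lippiello, Corberi and Zannetti~\cite{lcz}. Baiesi, Maes and Wynants extended it to general perturbations deriving from a potential~\cite{bmw}. For other perturbations one has formulas involving the jumps of the trajectory~\cite{maes}. The second kind refers to a given stationary state. It expresses the response through a conjugate variable built from the stationary measure~\cite{agarwal,pjp,ss}, which in an extended system may depend on all the spins. These results do not tell us when a relation between local two-time quantities exists.

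In this paper we address this question for the Ising model without detailed balance (IWDB) of Refs.~\cite{oliveira,drouffe}. Here spin $j$ feels an inverse temperature $\beta_j$ equal to $\beta(0)$, $\beta(2)$ or $\beta(4)$, according to the modulus of its local field. Andrenacci, Corberi and Lippiello~\cite{acl} proposed for this model the relation
\be
R_{ij}(t,s)=\tfrac12\partial_sA_{ij}(t,s)-\tfrac12\av{\sigma_i(t)B_j(s)},
\qquad A_{ij}(t,s)=\av{\sigma_i(t)\,(\beta_j\sigma_j)(s)},
\label{acl}
\ee
with $B_j=-2\beta_j\sigma_jw_j$. They simulated two points of the phase diagram, and found curved parametric plots which they ascribed to the lack of time reversal invariance. Sastre, Dornic and Chat\'e~\cite{sdc} had earlier used the initial slope of the plot to define a temperature. They also showed that an FDT holds on the noisy voter line, although detailed balance fails there (see also~\cite{cs}).

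We obtain three results. The first is a converse of Eq.~(\ref{lcz}). Away from the noisy voter line, a finite sum
\be
R_{ij}(t,s)=\sum_{m,n}\partial_t^m\partial_s^n\av{\sigma_i(t)\,Y^{mn}(s)},
\label{general}
\ee
with local $Y^{mn}$ of any range, can hold for all $i$ and all initial conditions only if the field couples with uniform strength. It is then Eq.~(\ref{lcz}). In particular Eq.~(\ref{acl}) is not an identity when the temperatures differ, and it cannot be repaired within the class~(\ref{general}).

The second result concerns a single stationary state, and the response of arbitrary local observables. The response is a correlation with a local variable if and only if $\beta(2)=\beta(4)$. It is the time derivative of such a correlation, as in Eq.~(\ref{fdt}), if and only if $\beta(0)=\beta(2)=\beta(4)$. Along the way we prove that for $\beta(2)\ne\beta(4)$ no Hamiltonian of finite range describes a homogeneous stationary state. This is stated without proof in~\cite{sdc}, and was established in~\cite{gb} for the nearest neighbor Ising Hamiltonian.

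The third result is an exact expression for the bending of the parametric plot. Let $\beta_{\rm eff}(\tau)=-d\chi/dC$. For heat bath rates, with any coupling to the field, we find
\be
\frac{\beta_{\rm eff}'(0)}{\beta_{\rm eff}(0)}=\frac{\tanh4\beta(4)-2\tanh2\beta(2)}{4\,|C'(0)|}\;Q,
\label{main3}
\ee
where $Q$ is the heat current per site between the reservoirs. We prove that $Q\neq0$ whenever $\beta(2)\neq\beta(4)$, and deduce that the plot can be straight only on the Ising and noisy voter lines. Eq.~(\ref{main3}) is akin to the Harada-Sasa equality~\cite{hs}. The extensions of that equality to jump processes in~\cite{lbs,wang} give the heat when the entropy change per jump is small. No such condition is needed here.

The model and some of its elementary properties are presented in Sec.~\ref{model}. Relations valid for all initial conditions are treated in Sec.~\ref{fdr}. Sec.~\ref{exact} deals with stationary states and with the aging regime, and Sec.~\ref{concl} contains our conclusions.

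\section{The model}\label{model}

Spins $\sigma_j=\pm1$ occupy the infinite square lattice, with unit vectors $e_1,e_2$ and exchange constant $J=1$. We call {\it star} of $j$ the set formed by $j$ and its four neighbors. Let $H_j$ be the sum of the neighboring spins and $k_j$ the number of them antiparallel to $\sigma_j$, so that $\sigma_jH_j=4-2k_j$. The local inverse temperature is $\beta_j=\beta(|H_j|)$, and its three values are positive and finite. Spin $j$ flips at rate $w_j=r_{k_j}>0$, where
\be
r_0/r_4=e^{-8\beta(4)},\qquad r_1/r_3=e^{-4\beta(2)}.
\label{ldb}
\ee
The usual choices are the Metropolis rates of~\cite{acl} and the heat bath rates of~\cite{oliveira,sdc}. They are, respectively,
\be
(r_0,\dots,r_4)=(e^{-8\beta(4)},e^{-4\beta(2)},1,1,1),\qquad
(r_0,\dots,r_4)=\tfrac12(1-\gamma_4,1-\gamma_2,1,1+\gamma_2,1+\gamma_4),
\ee
with $\gamma_n=\tanh[n\beta(n)]$. Both satisfy
\be
r_2^2\neq r_1r_3,
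\label{nd}
\ee
which we assume throughout. We set $d_k=r_{k+1}-r_k$. By Eq.~(\ref{nd}), $d_1$ and $d_2$ are not both zero. The rates are {\it linear} if $d_k$ does not depend on $k$. This never occurs for Metropolis rates. For heat bath rates it defines the noisy voter line $\gamma_4=2\gamma_2$.

Irreversibility is measured by $\delta=\beta(2)-\beta(4)$. Take two adjacent spins whose other neighbors are $(+,+,+)$ and $(+,+,-)$, and flip them alternately, starting with the first from the state $++$. After four flips the cycle closes, and the ratio of forward to backward rates along it is
\be
\frac{r_0\,r_2\,r_3^2}{r_4\,r_2\,r_1^2}=e^{8\delta}.
\label{cycle}
\ee
Detailed balance therefore requires $\delta=0$, which is the kinetic Ising model.

A field $h$ on site $j$ changes $w_j$ into $w_j[1+h\theta+O(h^2)]$, where the {\it coupling} $\theta$ is a function of the star of $j$. The coupling of Ref.~\cite{acl} is
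\be
\theta=-\beta_j\sigma_j.
\label{theta}
\ee
That of Ref.~\cite{sdc} is $\theta=-2\beta_j\sigma_j(1-w_j)$. A coupling is {\it uniform} if $\theta=-b\sigma_j$ with $b$ constant.

Let $F_l$ be the operator which reverses $\sigma_l$ in a function, and let $\nabla_l=F_l-1$. Observables evolve with $P_t=e^{t\L}$, where $\L=\sum_l\L_l$ and $\L_l=w_l\nabla_l$. A state is stationary if $\av{\L O}=0$ for all local $O$~\cite{liggett}. It is {\it homogeneous} if it is translation invariant.

We order the sites lexicographically, first by the horizontal and then by the vertical coordinate, and write $z<x$. Translations preserve this order and inversions reverse it. The {\it last site} of a local function is the largest one on which it depends. We shall use four simple properties.

(i) Fix the spins at $x-e_1$ and $x-e_2$. One can choose $\sigma_x$ and $\sigma_{x+e_2}$ so that exactly one of these three neighbors is antiparallel to $\sigma_x$. One can also choose them so that exactly two are.

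(ii) If $f$ has last site $x$, then $\L f$ has last site $x+e_1$. Indeed no larger site appears in $\L f$, and
\[
\nabla_{x+e_1}\L f=(\nabla_{x+e_1}w_x)\,\nabla_xf .
\]
The condition $\nabla_xf\ne0$ does not involve $\sigma_x$ or $\sigma_{x+e_2}$. By (i) the first factor can then be made equal to $\pm d_1$ or to $\pm d_2$.

(iii) In a stationary state every assignment of $n$ spins has probability at least $q^n$, with $q=r_{\min}/(r_{\min}+r_{\max})$. To see this, generate the dynamics with two independent clocks per site. The first has rate $2r_{\min}$ and replaces the spin by a fair coin. The second has rate $r_{\max}-r_{\min}$ and flips the spin with probability $(w_j-r_{\min})/(r_{\max}-r_{\min})$. Independently at each site, the most recent event is a coin with the prescribed value with probability $q$.

(iv) For local $O$, the function $P_\tau O$ is real analytic in $\tau\geq0$. Each $\L_l$ adds at most four sites to a function, so that $\|\L^nO\|_\infty\le K^{n+1}n!$ for a constant $K$ depending on $O$.

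\section{Fluctuation-dissipation relations}\label{fdr}

\subsection{The exact relation}

First order perturbation theory gives the response of an observable $O$ to a pulse of field on site $j$ at time $s$:
\be
R_O(t,s)=\av{(\theta\,w_j\nabla_jP_{t-s}O)(s)}.
\label{resp}
\ee
We write $R_{ij}$ when $O=\sigma_i$. A two-time correlation is
\[
\av{O(t)Y(s)}=\av{(P_s\,Y\,P_{t-s}O)(0)},
\]
where $Y$ acts by multiplication. Hence $\partial_s$ replaces $Y$ by the operator
\be
\ad\,Y\equiv[\L,Y]=\sum_lw_l\,(\nabla_lY)\,F_l ,
\label{ad}
\ee
while $\partial_s+\partial_t$ inserts $\L$ on its left.

Take the coupling~(\ref{theta}) and $Y=\beta_j\sigma_j$. In Eq.~(\ref{ad}) the term $l=j$ is $2\theta w_jF_j$. The four neighbors $l\sim j$ also contribute, because their flips change $\beta_j$. Since $B_j=2\theta w_j$, comparison with Eq.~(\ref{resp}) gives
\be
R_{ij}(t,s)=\tfrac12\partial_sA_{ij}(t,s)-\tfrac12\av{\sigma_i(t)B_j(s)}-\epsilon_{ij}(t,s),
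\label{correct}
\ee
\be
\epsilon_{ij}(t,s)=\tfrac12\sum_{l\sim j}\av{\big(\sigma_j\,w_l\,(\nabla_l\beta_j)\,F_lP_{t-s}\sigma_i\big)(s)}.
\label{eps}
\ee
Integrating over $s$ we obtain
\be
\chi_{ij}(t,t_w)=\frac12\Big\langle\sigma_i(t)\Big[\int_{t_w}^t\beta_j\,d\sigma_j-\int_{t_w}^tB_j\,ds\Big]\Big\rangle ,
\label{path}
\ee
where the first integral is a sum over the flips of spin $j$. This is an instance of the trajectory formulas of~\cite{maes}.

The derivation in~\cite{acl} is correct up to the increment $\av{\beta_j(s)\sigma_i(t)[\sigma_j(s+\Delta t)-\sigma_j(s)]}$. The term $\epsilon_{ij}$ is lost when this is identified with the increment of $A_{ij}$. At equal times, for instance,
\be
\epsilon_{jj}(t,t)=\tfrac12\,d\av{\beta_j(t)}/dt .
\label{epseq}
\ee
We show in Sec.~\ref{plot} that $\epsilon_{jj}$ is also present in stationary states.

\subsection{Classification of two-time relations}\label{class}

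Eq.~(\ref{path}) requires one to follow individual flips. One may ask whether a better choice of observables would avoid this. Assume that the rates are not linear, and that Eq.~(\ref{general}) holds for a fixed $j$, all $i$, all $t\ge s\ge0$ and all initial configurations. The $Y^{mn}$ do not depend on $i$ or on the initial condition. We shall show that $\theta$ is uniform. The method is to examine the outermost site of a local operator, as in proofs of the absence of local conserved quantities in spin chains~\cite{shiraishi}.

{\it Operator form.} Expand Eq.~(\ref{general}) in the derivatives $(\partial_s+\partial_t)^p\partial_s^n$, with new local observables $Y_{pn}$. Set $s=0$ and differentiate $m$ times at $t=0$. Since the initial configuration is arbitrary, we get the identities
\be
\sum_{p\ge0}\L^p\big(\E_p\,\L^m\sigma_i\big)=0\quad\hbox{for all }i,m,\qquad
\E_p=\sum_n\ad^nY_{pn}-\delta_{p0}\,\theta w_j\nabla_j .
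\label{ident}
\ee
By Eq.~(\ref{ad}), $\ad\,W$ is the sum of the multiplication by the function $\L W$ and of the operator
\[
G(W)=\sum_lw_l(\nabla_lW)\nabla_l .
\]
Iterating this decomposition, and introducing the local functions $W_{pn}=\sum_{m\ge n}\L^{m-n}Y_{pm}$, we find
\be
\E_p=W_{p0}+\sum_{n\ge1}\ad^{n-1}G(W_{pn})-\delta_{p0}\,\theta w_j\nabla_j .
\label{normal}
\ee

Take $m=0$ and $i$ far to the right, so that $\E_p\sigma_i=W_{p0}\sigma_i$. Suppose $p$ is the largest index with $W_{p0}\not\equiv0$. By (ii), the corresponding term of Eq.~(\ref{ident}) depends on the site $i+pe_1$, and no other term does. This is impossible, so all $W_{p0}$ vanish.

{\it The outermost site.} Let $x$ be the largest among $j$ and the sites $z+(n-1)e_1$, where $n\ge1$ and $z$ is a site on which some $W_{pn}$ depends. Put $x_n=x-(n-1)e_1$. Then $G(W_{pn})$ differentiates only at sites $\le x_n$.

Let $f$ depend only on sites $\ge x$, so that $\L^cf$ depends only on sites $\ge x-ce_1$. The function $\ad^{n-1}G(W_{pn})f$ is a combination of the terms $\L^{n-1-c}G(W_{pn})\L^cf$, and only $c=n-1$ can contribute. It has coefficient $(-1)^{n-1}$, and
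\be
\nabla_{x_n}\L^{n-1}f=(\nabla_xf)\prod_{a=1}^{n-1}\nabla_{x_{a+1}}w_{x_a}.
\label{string}
\ee
Therefore
\be
\E_pf=T_p\,\nabla_xf,\qquad T_p=T_{p1}-\delta_{p0}\delta_{xj}\,\theta w_j .
\ee
Here the functions $T_{pn}$ vanish for large $n$ and obey
\be
T_{pn}=w_{x_n}\nabla_{x_n}W_{pn}-(\nabla_{x_{n+1}}w_{x_n})\,T_{p,n+1}.
\label{rec}
\ee
Notice that $T_{pn}$ involves only sites $\le x_n+e_1$, and $T_p$ only sites $\le x+e_1$.

{\it Vanishing of $T_p$.} Choose $f=\L^2\sigma_{x+2e_1}$. Let $\kappa(z)$ be the number of spins antiparallel to $\sigma_z$ among those at $z\pm e_2$ and $z+e_1$. Then $\nabla_{z-e_1}w_z=\sigma_{z-e_1}\sigma_zd_{\kappa(z)}$. Computing $\nabla_xf$ as in Eq.~(\ref{string}), we obtain
\be
\E_pf=-2\sigma_x\,T_p\;d_{\kappa(x+e_1)}\,d_{\kappa(x+2e_1)} .
\label{probe}
\ee

Suppose $T_p\not\equiv0$, and fix the spins $\le x+e_1$ so that $T_p\neq0$. The spins at $x+e_1+e_2$ and $x+2e_1$ are still free. They allow both $\kappa(x+e_1)=1$ and $\kappa(x+e_1)=2$, so the first factor $d$ can be made nonzero. The three neighbors entering $\kappa(x+2e_1)$ remain free, and $d_k$ is not constant. Thus $\E_pf$ has last site $x+3e_1$.

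If $p$ is the largest index with $T_p\not\equiv0$, property (ii) shows that its term in Eq.~(\ref{ident}) is the only one depending on $x+(3+p)e_1$. Hence all $T_p$ vanish.

{\it Solution of the recursion.} Suppose $T_{pn}\equiv0$. The functions $\alpha=\nabla_{x_n}W_{pn}$ and $T=T_{p,n+1}$ do not depend on the spins at $x_n+e_1$ and $x_n+e_2$. Eq.~(\ref{rec}) reads
\be
(\alpha+T)\,w_{x_n}=T\,F_{x_{n+1}}w_{x_n}.
\ee
As those two spins vary, the pair $(w_{x_n},F_{x_{n+1}}w_{x_n})$ takes both values $(r_1,r_2)$ and $(r_2,r_3)$, or both values $(r_2,r_1)$ and $(r_3,r_2)$. By Eq.~(\ref{nd}) this forces $\alpha=T=0$. Thus $T_{p1}\equiv0$ implies $\nabla_{x_n}W_{pn}\equiv0$ for every $n\geq1$.

If $x>j$ this applies to every $p$ and contradicts the definition of $x$. Hence $x=j$. Repeating the argument with the order reversed, we find that every site $z$ of $W_{pn}$ satisfies
\be
z+(n-1)e_1\le j\le z-(n-1)e_1 .
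\ee
So $W_{pn}$ is constant for $n\ge2$, and $W_{p1}=\frac12b_p\sigma_j+{\rm const}$. The conditions $T_p=0$ now give $b_p=0$ for $p\ge1$, and $\theta=-b_0\sigma_j$. Finally, $Y_{pn}=W_{pn}-\L W_{p,n+1}$. Apart from constants killed by $\partial_s$, the only observables left are $Y_{01}=\frac12b_0\sigma_j$ and $Y_{00}=b_0\sigma_jw_j$.

We have reached our first result. {\it For nonlinear rates, a relation of the form~(\ref{general}) holds for all initial conditions if and only if the coupling is uniform, and it then coincides with Eq.~(\ref{lcz}).} For the coupling~(\ref{theta}) this means $\beta(0)=\beta(2)=\beta(4)$.

For linear rates the same conclusion holds among relations without $t$-derivatives, such as Eq.~(\ref{acl}). In that case only $p=0$ occurs, and Eq.~(\ref{probe}) gives $T_0=0$ directly.

\section{Stationary states and aging}\label{exact}

A relation which fails for general initial conditions might still hold in a stationary state. In Secs.~\ref{heat}--\ref{plot}, $\mu$ is an arbitrary homogeneous stationary state. We assume neither uniqueness nor decay of correlations. The probability of a configuration $\eta$ of a finite set is written $\mu(\eta)$, and $\eta^x$ is $\eta$ with spin $x$ reversed.

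\subsection{The heat current}\label{heat}

Let $p_k$ be the number of flips per site and unit time made by spins with $k_j=k$. The condition $\av{\L(\sigma_jH_j)}=0$ and homogeneity give $\sum_k(4-2k)p_k=0$. There is therefore a single net current,
\be
I=p_0-p_4,\qquad p_1-p_3=-2I.
\label{current}
\ee
The heat flowing from reservoir $\beta(4)$ to reservoir $\beta(2)$ is $Q=8I$. The entropy production per site is
\be
\Pi=\sum_kp_k\ln(r_k/r_{4-k})=Q\,\delta .
\ee

We bound $\Pi$ from below with the standard entropy balance in a box~\cite{holley,mrv}. Let $\Lambda$ be a box of side $\ell$. For a configuration $\eta$ of $\Lambda$, with indicator $1_\eta$, put $f_x(\eta)=\av{w_x1_\eta}$. Stationarity of the observable $\eta\mapsto\ln\mu(\eta)$ gives
\be
\sum_{x\in\Lambda}\sum_\eta f_x(\eta)\ln\frac{\mu(\eta)}{\mu(\eta^x)}=0 .
\label{balance}
\ee
Each boundary site contributes at least $-r_{\max}$, because $\ln u\ge1-1/u$. At an interior site $f_x(\eta)=\mu(\eta)w_x(\eta)$, and the contribution is $S_x(\Lambda)-\Pi$, where
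\be
S_x(\Lambda)=\sum_{\{\eta,\eta^x\}}\big[f_x(\eta)-f_x(\eta^x)\big]\ln\frac{f_x(\eta)}{f_x(\eta^x)}\ge0 .
\label{S}
\ee
Let $V$ be a finite set containing the star of $0$. The log-sum inequality gives $S_x(\Lambda)\ge S_0(V)$ whenever $x+V\subset\Lambda$. Dividing Eq.~(\ref{balance}) by $\ell^2$ and letting $\ell\to\infty$, we get $\Pi\ge S_0(V)$ for all such $V$.

If $\delta=0$ then $\Pi=0$. Every term of Eq.~(\ref{S}) vanishes, and $\mu$ obeys detailed balance.

If $\delta\ne0$, consider the eight spins involved in the cycle~(\ref{cycle}). Along the cycle the logarithms of the four flux ratios add up to $8\delta$, so one of them has modulus at least $2|\delta|$. Using $(f-f')\ln(f/f')\ge\min(f,f')\ln^2(f/f')$ and property (iii), we conclude that
\be
\Pi\ge4\,r_{\min}\,q^8\,\delta^2 .
\label{positive}
\ee
In particular $I$ is nonzero and has the sign of $\delta$.

\subsection{Range of the stationary measure}\label{range}

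We say that $\mu$ has {\it finite range} if there is a local function $\rho_0>0$, with translates $\rho_x$, such that
\be
\av{F_xO}=\av{\rho_xO}\quad\hbox{for all local }O .
\label{rho}
\ee
Any Gibbs state of a homogeneous finite range Hamiltonian has this property, whatever its multispin couplings. We now show that it implies detailed balance.

Define $g_x=\rho_xF_xw_x-w_x$, so that $\av{\L_xO}=\av{g_xO}$. Detailed balance means $g_0\equiv0$. Stationarity of the observable $F_yO-\rho_yO$ gives $\av{O\rho_y\sum_x\nabla_yg_x}=0$. Since $O$ is arbitrary, we recover the known stationarity condition~\cite{kunsch}
\be
\sum_x\nabla_yg_x\equiv0\quad\hbox{for every }y .
\label{global}
\ee
Flips commute, so for $x\neq0$
\be
K_x\equiv\frac{F_x\rho_0}{\rho_0}=\frac{F_0\rho_x}{\rho_x},\qquad F_0K_x=F_xK_x=1/K_x .
\label{K}
\ee
Let $N$ consist of the star of $0$ and of the sites on which $\rho_0$ depends. By Eq.~(\ref{K}), $N=-N$, and $K_x$ depends only on sites in $N\cap(N+x)$.

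Suppose $N$ is larger than the star. Its convex hull then has a vertex $x$ outside the star. Since a vertex is not the midpoint of two distinct points of $N$,
\be
z+x\in N\ \hbox{ and }\ z-x\in N\quad\hbox{imply}\quad z=0 .
\label{vertex}
\ee
Hence $g_0$ is the only $g_z$ that can depend on both $\sigma_x$ and $\sigma_{-x}$. As $w_0$ depends on neither, Eq.~(\ref{global}) gives $\nabla_x\nabla_{-x}\rho_0\equiv0$. Moreover $2x\notin N$, so $K_x$ does not depend on $\sigma_{-x}$, and
\be
0\equiv\nabla_x\nabla_{-x}\rho_0=\rho_0\,(K_x-1)(K_{-x}-1).
\ee
Neither factor in parentheses vanishes identically. By Eq.~(\ref{vertex}) the only spin they can share is $\sigma_0$, and by Eq.~(\ref{K}) its value does not affect whether they vanish. They can thus be made nonzero together, which is a contradiction. So $N$ is the star.

For a neighbor $e$ of the origin, $K_e$ now depends only on $\sigma_0$ and $\sigma_e$. Eq.~(\ref{K}) gives $K_e=\exp(4J_e\sigma_0\sigma_e)$, and $J_{-e}=J_e$ by homogeneity. Together with $F_0\rho_0=1/\rho_0$ this yields
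\[
\rho_0=\exp\Big[-2\sigma_0\Big(h_0+\sum_eJ_e\sigma_e\Big)\Big]
\]
for some constant $h_0$. Thus $g_0$ is a function of the star, symmetric under inversion.

Expand $g_0=\sum_Uc_U\prod_{l\in U}\sigma_l$ over the subsets $U$ of the star. Eq.~(\ref{global}) says that the coefficients of the translates of any nonempty $U$ add up to zero. If $|U|\ge3$, no other translate of $U$ fits in the star. If $|U|=2$, only $U$ and $-U$ fit, and $c_{-U}=c_U$. Hence $c_U=0$ for $|U|\ge2$, and $\sum_lc_{\{l\}}=0$. Homogeneity and $\av{g_0}=\av{\L_01}=0$ then give $c_\emptyset=0$.

It follows that $g_0$ vanishes when all spins are up. From its definition, $F_0g_0=-g_0/\rho_0$, so $g_0$ still vanishes after reversing $\sigma_0$. This means $c_{\{0\}}=0$. Then $g_0=F_0g_0=-g_0/\rho_0$, and $g_0\equiv0$. Recalling Eq.~(\ref{cycle}), {\it a homogeneous stationary state of finite range obeys detailed balance, and exists only for $\delta=0$.}

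\subsection{Local conjugate variables}\label{conj}

Take the coupling~(\ref{theta}) at $j=0$, and let $\mu$ be invariant also under the inversion $z\to-z$. We look for local $Y$ and $Z$ such that
\be
R_O(\tau)=-\partial_\tau\av{O(\tau)Y(0)}+\av{O(\tau)Z(0)}\quad\hbox{for all local }O .
\label{statrel}
\ee
The case $Y=0$ is the form of Agarwal~\cite{agarwal}. The case $Z=0$ is the equilibrium form, as in~\cite{pjp,ss}. Eq.~(\ref{acl}) corresponds to $Y=\frac12\beta_j\sigma_j$ and $Z=-\frac12B_j$.

By stationarity $-\av{Y\L O}=\av{(\ad\,Y)O}$. Using Eqs.~(\ref{resp}) and~(\ref{ad}), we see that Eq.~(\ref{statrel}) is equivalent to $\av{DO}=0$ for all local $O$, where
\be
D=\sum_lw_l\phi_lF_l+c,\qquad\phi_l=\nabla_lY-\delta_{l0}\theta,\qquad c=Z+\theta w_0 .
\label{D}
\ee

We first show that {\it if $Z$ is a function of the star, then $Y$ depends on $\sigma_0$ only}. Suppose it does not. After an inversion, if needed, $Y$ has a last site $x>0$. Put $y=x+e_1$, and let $D'$ be the image of $D$ under $z\to x+y-z$. By the symmetries of $\mu$ we also have $\av{D'O}=0$. Therefore
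\be
\av{[D,D']\,O}=0\quad\hbox{for all local }O .
\label{commzero}
\ee

The operator $D$ flips only sites $\le x$. Its coefficients depend only on sites $<y$, except for the factor $w_x$, which depends also on $y$. Symmetrically, $D'$ flips only sites $\ge y$, and its coefficients depend only on sites $>x$, except for $w_y$. A single pair of terms fails to commute, and
\be
[D,D']=\phi_x\,\phi'_y\,\big[w_x\,(F_xw_y)-w_y\,(F_yw_x)\big]\,F_xF_y .
\label{comm}
\ee
By property (iii) and Eq.~(\ref{commzero}), the coefficient of $F_xF_y$ must vanish identically.

Now choose the spins $<x$ so that $\phi_x\neq0$, and the spins $>y$ so that $\phi'_y\ne0$. The spins at $x$, $x+e_2$, $y-e_2$ and $y$ remain free. By (i) we can arrange that, leaving aside the bond $xy$, spin $x$ has one antiparallel neighbor and spin $y$ has two. The square bracket in Eq.~(\ref{comm}) is then $\pm(r_1r_3-r_2^2)\ne0$. This contradiction proves the claim. It shows in particular that Eq.~(\ref{acl}), written for general observables, fails in every such state unless the three temperatures coincide.

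Consider next $Y=0$. Insert in $\av{DO}=0$ the indicator of a configuration $\eta$ of a large set. Since $\theta$ never vanishes, the equation determines $\mu(\eta^0)/\mu(\eta)$ as a fixed local function of $\eta$. Thus $\mu$ has finite range, and $\delta=0$ by Sec.~\ref{range}. Conversely, for $\delta=0$ detailed balance holds by Sec.~\ref{heat}, and $Z=-2\theta w_0$ is a solution.

Consider finally $Z=0$. We have just seen that $Y=b\sigma_0+{\rm const}$. The same choice of $O$ gives
\be
[2b-\beta(|H_0|)]\;\mu(\eta^0)\,w_0(\eta^0)=\beta(|H_0|)\;\mu(\eta)\,w_0(\eta).
\label{tilt}
\ee
The right hand side is positive, so $\mu$ again has finite range and obeys detailed balance. Eq.~(\ref{tilt}) then requires $\beta(|H_0|)\equiv b$. In that case the ordinary FDT holds.

This is our second result. {\it In a homogeneous, inversion symmetric stationary state, Eq.~(\ref{statrel}) has a local solution with $Y=0$ if and only if $\beta(2)=\beta(4)$. It has a local solution with $Z=0$ if and only if $\beta(0)=\beta(2)=\beta(4)$.}

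\subsection{The parametric plot}\label{plot}

We turn to the quantities usually measured, the autocorrelation $C(\tau)=\av{\sigma_jP_\tau\sigma_j}$ and the autoresponse $R(\tau)=\av{\theta w_j\nabla_jP_\tau\sigma_j}$. The coupling $\theta$ is arbitrary. We drop the index $j$, and write $\bar w=F_jw$ and $\nu=w+\bar w$. From $\L\sigma=-2\sigma w$ we get
\be
C'(0)=-2\av w,\qquad R(0)=-2\av{w\theta\sigma},\qquad R'(0)=2\av{w\theta\sigma\nu}.
\ee
Stationarity of $w$ gives $\sum_{l\ne j}\av{\L_lw}=-\av{w(\bar w-w)}$. Consequently
\be
C''(0)=2\av{w\nu}-2\sum_{l\ne j}\av{\L_lw}=2\av{w\nu}+2\av{w(\bar w-w)} .
\ee
By Eq.~(\ref{current}) the last average is fixed by the heat current:
\be
\av{w(\bar w-w)}=\sum_kp_k(r_{4-k}-r_k)=\lambda I,\qquad\lambda=(r_4-r_0)-2(r_3-r_1).
\ee
Let $[f]=\av{wf}/\av w$ denote an average over flips. For $\beta_{\rm eff}=-R/C'$ we obtain
\be
\beta_{\rm eff}(0)=-[\theta\sigma],\qquad
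\beta'_{\rm eff}(0)=[\theta\sigma\nu]-[\theta\sigma][\nu]+\beta_{\rm eff}(0)\,\frac{\lambda I}{\av w}.
\label{curv}
\ee
The first equality is the dynamical temperature of~\cite{sdc}. That short time violations of the FDT are linear in the probability currents was observed in~\cite{wang}. In the IWDB these currents reduce to the single quantity $I$, whose sign we know.

\subsubsection{Heat bath rates}

Here $\nu=1$ and $\lambda=\gamma_4-2\gamma_2$. For any coupling with $\beta_{\rm eff}(0)\neq0$, Eq.~(\ref{curv}) becomes Eq.~(\ref{main3}). Off the noisy voter line the entropy production can therefore be read from single spin data:
\be
\Pi=\frac{4\,[\beta(2)-\beta(4)]\,|C'(0)|}{\gamma_4-2\gamma_2}\;\frac{\beta'_{\rm eff}(0)}{\beta_{\rm eff}(0)} .
\label{ep}
\ee

Suppose that $R=-bC'$, with $b\ne0$, on some interval of $\tau$. By (iv) this holds for all $\tau$, so $\lambda I=0$. By Eq.~(\ref{positive}), either $\delta=0$ or $\gamma_4=2\gamma_2$. Conversely, the FDT holds for $\delta=0$ with a uniform coupling, and an FDT is known to hold for $\gamma_4=2\gamma_2$~\cite{sdc,cs}.

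This is our third result. {\it For heat bath rates, there is a coupling for which the plot of $\chi$ against $C$ contains a straight segment of nonzero slope if and only if the model lies on the Ising line or on the noisy voter line.} The direction of bending is also determined. The modulus of $\beta_{\rm eff}$ initially grows between the two lines, where $2\gamma_2/(1+\gamma_2^2)<\gamma_4<2\gamma_2$. It initially decreases on either side of this region.

\subsubsection{Metropolis rates}

Take the coupling~(\ref{theta}), and temperatures such that
\be
\beta(4)<\beta(2)\le\min\{\beta(0),2\beta(4)\}.
\label{order}
\ee
This includes both points simulated in~\cite{acl}, where $(\beta(0),\beta(2),\beta(4))$ is $(0.80,0.44,0.30)$ and $(0.80,0.68,0.37)$. In this range $I>0$ and $r_1^2<r_0\le r_1$.

By Eq.~(\ref{current}), the mean of $w$ given $|H|=4$ is below $2r_0/(1+r_0)$. Given $|H|=2$ it lies strictly between $2r_1/(1+r_1)$ and $1$, and given $H=0$ it equals $1$. These means are ordered like the values of $\beta$, so $\av{\beta w}>\av\beta\av w$.

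The corresponding values of $\nu$ are $1+r_0$, $1+r_1$ and $2$. They are ordered in the same way, so $[\beta\nu]\ge[\beta][\nu]$. Moreover $\lambda=2r_1-r_0-1<-(1-r_1)^2$. Since $\theta\sigma=-\beta$, Eq.~(\ref{curv}) gives
\be
\beta_{\rm eff}(0)>\av\beta,\qquad\beta'_{\rm eff}(0)<0 .
\ee
This proves two features found numerically in~\cite{acl}: the initial slope exceeds the mean inverse temperature, and the plot is curved.

We can also evaluate the term missing from Eq.~(\ref{acl}). Eq.~(\ref{eps}) and $\av{\L\beta_j}=0$ give $\epsilon_{jj}(0)=0$ and
\be
\epsilon_{jj}'(0)=\sum_{l\sim j}\av{w_l\,(\nabla_l\beta_j)\,(1-F_lw_j)} .
\ee
Only flips of a neighbor which leave $k_j\le1$ contribute. Let $u$, $v$ and $v'$ be the frequencies with which they change $k_j$ as $0\to1$, $1\to0$ and $2\to1$. The probability of $k_j=0$ is stationary, so $v=u+I$. Hence
\be
\epsilon'_{jj}(0)=\delta\,[u(1-r_1)-v(1-r_0)]-[\beta(0)-\beta(2)](1-r_1)\,v'\le-\tfrac18(1-r_1)\,\Pi<0 .
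\ee
Throughout the range~(\ref{order}), Eq.~(\ref{acl}) thus underestimates the stationary $\chi(\tau)$ at order $\tau^2$.

Ref.~\cite{acl} also proposes the curvature of the plot of $\chi$ against $A=A_{jj}$ as a test of time reversal invariance. In general
\[
R+A'=\sum_{l\ne j}\av{\beta_j\sigma_j\L_lP_\tau\sigma_j},
\]
which vanishes at $\tau=0$ and has initial derivative $-2\sum_{l\sim j}\av{\beta_jw_l\nabla_lw_j}$. Take $\beta(2)=\beta(4)\ne\beta(0)$. Opposite transitions are then equally frequent, and the derivative equals $2[\beta(0)-\beta(2)](1-r_1)v'\neq0$. The plot is curved although the state is reversible, so its curvature alone does not signal irreversibility.

\subsection{Aging dynamics}

After a quench from the disordered state, the distribution $\mu_{t_w}$ at time $t_w$ is homogeneous and inversion symmetric. Eqs.~(\ref{correct}) and~(\ref{path}) hold at all times. By Eq.~(\ref{epseq}), the correction to Eq.~(\ref{acl}) is present even at equal times as long as $\av{\beta_j}$ drifts. Such a drift is reported in~\cite{acl}.

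At fixed $\tau$, both $C(t_w+\tau,t_w)$ and $\chi(t_w+\tau,t_w)$ are averages over $\mu_{t_w}$ of continuous functions of the configuration. The time averages $T^{-1}\int_0^T\mu_{t_w}dt_w$ have limit points as $T\to\infty$, and all of them are stationary~\cite{liggett}. If $C$ and $\chi$ converge as $t_w\to\infty$, as their usual splitting into stationary and aging parts presupposes, the limits are therefore those of a state treated above. Otherwise the same is true of the limit points of their time averages.

The results of Sec.~\ref{plot} thus apply to the large $C$ branch of the aging plot. This branch contains no straight segment of nonzero slope for heat bath rates off the two special lines, and for Metropolis rates with the coupling~(\ref{theta}) in the range~(\ref{order}).

\section{Summary and conclusions}\label{concl}

We have determined when the response of the IWDB can be expressed through local two-time correlations. For nonlinear rates, the only such relation valid for all initial conditions is Eq.~(\ref{lcz}), and it requires a uniform coupling. When the field couples through the local temperature, one can use instead the exact formula~(\ref{path}), which records the temperature at each flip.

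In a stationary state the conjugate variables of the known generalized FDTs cease to be local as soon as heat flows. No finite range Hamiltonian then describes the state. For heat bath rates the heat current fixes the initial curvature of the parametric plot, and Eq.~(\ref{ep}) gives the entropy production arbitrarily far from equilibrium.

Some questions remain open. In a single stationary state we have not excluded Eq.~(\ref{statrel}) with both $Y$ and $Z$ arbitrary, nor relations with higher derivatives. Our results on aging concern fixed time differences. They do not determine the exponent $a_\chi$ of the aging part of the response.

\end{document}
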